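\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title[Arbitrary orientations of Hamilton cycles]{Arbitrary orientations of Hamilton cycles in directed graphs: a polynomial error term and exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio and Treglown showed that minimum total degree $(1+o(1))n$ forces an $n$-vertex digraph to contain every orientation of a Hamilton cycle other than the directed one. We prove that minimum degree $n+n^{1-c}$ suffices, where $c>0$ is an absolute constant. We also prove two exact results for large $n$. Minimum degree $n$, the bound in Ghouila-Houri's theorem, forces all but a vanishing proportion of the orientations. For even $n$, minimum degree $n+1$ forces the anti-directed orientation, as conjectured by DeBiasio and Molla.
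\end{abstract}

\maketitle

\section{Introduction}
\subsection{Hamilton cycles in directed graphs}
This paper concerns the degree needed to force a Hamilton cycle with a prescribed orientation. Our digraphs have no loops or repeated edges, but may contain both $xy$ and $yx$. The \emph{degree} of a vertex is the sum of its in- and outdegree, and $\delta(G)$ is the smallest degree in $G$. For the \emph{directed} Hamilton cycle, whose edges all point the same way around, the answer is classical.

\begin{theorem}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
Every strongly connected digraph $G$ on $n\ge2$ vertices with $\delta(G)\ge n$ has a directed Hamilton cycle.
\end{theorem}

DeBiasio and Treglown~\cite[Theorem~1.3]{DT} proved that for $\eta>0$ and $n\ge n_0(\eta)$, the condition $\delta(G)\ge(1+\eta)n$ forces all other orientations, with no assumption of connectivity. Their proof relied on the regularity lemma. DeBiasio~\cite{D} recently removed this dependence and obtained $n_0(\eta)\le\exp\exp\exp(O(1/\eta))$. This corresponds to minimum degree $n+O(n/\log\log\log n)$, and is the best previous bound that we know of. Our main result saves a power of $n$.

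\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $G$ be an $n$-vertex digraph with
\[\delta(G)\ge n+n^{1-1/400}.\]
Then $G$ contains every orientation of a Hamilton cycle that is not directed. If $G$ is strongly connected, it also contains the directed one.
\end{theorem}

Thus one can take $n_0(\eta)=O(\eta^{-400})$. We have not optimized the exponent. Any oriented path can be closed to a cycle that is not directed, so we obtain the following.

\begin{corollary}
If $n$ is sufficiently large, every $n$-vertex digraph $G$ with $\delta(G)\ge n+n^{1-1/400}$ contains every oriented path on $n$ vertices.
\end{corollary}

Much more was known in two related settings. For tournaments, Thomason~\cite{T} proved that every orientation of a Hamilton cycle other than the directed one is present once $n$ is large, and Havet and Thomass\'e~\cite{HavT} settled the problem for paths for all $n$. For the minimum semi-degree $\delta^0(G)$, the least in- or outdegree, H\"aggkvist and Thomason~\cite{HT} showed that $\delta^0(G)\ge n/2+n^{5/6}$ forces every orientation when $n$ is large. The exact semi-degree thresholds were found by DeBiasio and Molla~\cite{DM} and by DeBiasio, K\"uhn, Molla, Osthus and Taylor~\cite{DKMOT}. Theorem~\ref{thm:main} is a total degree counterpart of the result of~\cite{HT}.

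As in~\cite{DT}, we partition $G$ into expanding classes, prove a linking theorem for a single class, and distribute the cycle among the classes. The last step follows~\cite{DT} closely. The first two steps account for the three exponentials, and we replace both. The partition comes from a single optimization. The linking theorem comes from a random greedy packing and absorption, and does not use Taylor's theorem on robust outexpanders~\cite{Tay}.

\subsection{Exact thresholds}
DeBiasio and Treglown~\cite[Problem~4.1]{DT} asked whether $\delta(G)\ge n+1$ suffices in their theorem. They also asked whether $\delta(G)\ge n$ suffices for cycles that are neither directed nor \emph{anti-directed} (that is, with edges alternating in direction). We answer both questions positively for almost every orientation.

\begin{theorem}\label{thm:typical}
For sufficiently large $n$ there is a family $\mathcal C_n$, consisting of all but an $\exp(-n^{1/200})$ proportion of the $2^n$ orientations of the $n$-cycle, such that every $n$-vertex digraph $G$ with $\delta(G)\ge n$ contains every member of $\mathcal C_n$.
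\end{theorem}

The family is described explicitly in Section~\ref{sec:nonex}. The degree condition is sharp for odd $n$: the complete bipartite digraph with classes of sizes $(n\pm1)/2$ has minimum degree $n-1$ and no spanning cycle.

The total degree problem for anti-directed cycles goes back to Grant~\cite{G}. Cai~\cite{Cai} showed that $\delta(G)\ge n$ is not enough, and DeBiasio and Molla~\cite[Conjecture~1.7]{DM} conjectured that $n+1$ is. We prove their conjecture for large $n$.

\begin{theorem}\label{thm:anti}
If $n$ is even and sufficiently large, then every $n$-vertex digraph $G$ with $\delta(G)\ge n+1$ has an anti-directed Hamilton cycle.
\end{theorem}

We do not settle~\cite[Problem~4.1]{DT} for the remaining orientations; see Section~\ref{sec:conc}.

\subsection*{Organization of the paper}
Section~\ref{sec:part} constructs the partition. Section~\ref{sec:embed} deduces Theorem~\ref{thm:main} from the linking theorem, which is proved in Section~\ref{sec:link}. The tools of that section are used again in Section~\ref{sec:nonex} to prove Theorems~\ref{thm:typical} and~\ref{thm:anti} for digraphs that are not close to extremal. Section~\ref{sec:ex} treats the remaining digraphs, and Section~\ref{sec:conc} contains concluding remarks.

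\subsection*{Notation}
The edge $xy$ is directed from $x$ to $y$, and a \emph{double edge} is a pair $xy,yx$. We write $N^\pm(v)$ for the out- and in-neighborhood of $v$, put $d^\pm(v,X):=|N^\pm(v)\cap X|$, and put $d(v,X):=d^+(v,X)+d^-(v,X)$. For vertex sets $X,Y$, not necessarily disjoint, $e(X,Y)$ counts the edges $xy$ with $x\in X$ and $y\in Y$. The complement of $X$ is $\ol X$. In an $m$-vertex digraph, the \emph{robust neighborhood} $RN^+_\nu(S)$ of~\cite{KOT} is the set of vertices with at least $\nu m$ in-neighbors in $S$. The set $RN^-_\nu(S)$ is defined with out-neighbors instead.

Let $F$ be a disjoint union of oriented paths and cycles. A \emph{segment} is a subpath of $F$. A \emph{source} (\emph{sink}) is a vertex of outdegree (indegree) two, and a \emph{switch} is a source or a sink. An \emph{embedding} of $U\subseteq V(F)$ into $H$ is an injection $U\to V(H)$ that takes the edges of $F[U]$ to edges of $H$.

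Constants in hierarchies are chosen from right to left: $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Partitioning into cohesive digraphs}\label{sec:part}

Call a digraph $H$ \emph{$\rho$-cohesive} if $e(X,\ol X)+e(\ol X,X)\ge(1+\rho)|X||\ol X|$ for every $X\subseteq V(H)$. The following proposition takes the place of~\cite[Proposition~2.1]{DT}. The quantity maximized in its proof is the objective of correlation clustering~\cite{BBC}.

\begin{proposition}\label{prop:part}
Let $\rho>0$ and let $G$ be an $n$-vertex digraph with $\delta(G)\ge(1+2\rho)n$. Then $V(G)$ has a partition $\{V_1,\dots,V_t\}$ such that
\begin{itemize}
\item[(i)] $|V_i|\ge\rho n$ for all $i$, and so $t\le1/\rho$;
\item[(ii)] $G[V_i]$ is $\rho$-cohesive for all $i$;
\item[(iii)] $e(V_i,V_j)+e(V_j,V_i)\ge\rho^2n^2$ for all $i\ne j$.
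\end{itemize}
\end{proposition}

\begin{proof}
For distinct $x,y$, let $w(x,y)$ be the number of edges between $x$ and $y$ minus $1+\rho$. Put $w(x,x):=0$ and $w(X,Y):=\sum_{x\in X,y\in Y}w(x,y)$. The degree condition gives $w(X,V(G))\ge\rho n|X|$ for every $X$.

Among all partitions, into any number of classes, choose one maximizing $\sum_iw(V_i,V_i)$. Splitting a class does not increase the sum, so $w(X,V_i\setminus X)\ge0$ for all $X\subseteq V_i$. This is (ii). Merging two classes does not increase it either, so $w(V_i,V_j)\le0$ for $i\ne j$. Hence $\rho n|V_i|\le w(V_i,V_i)\le|V_i|^2$, which gives (i). Finally, if $i\ne j$ and $|V_i|\le|V_j|$, then
\[\rho^2n^2\le w(V_i,V_i)+w(V_i,V_j)\le|V_i|^2-|V_i||V_j|+e(V_i,V_j)+e(V_j,V_i),\]
and (iii) follows.
\end{proof}

All the expansion we need comes from one inequality, a variant of the count in~\cite[Lemma~2.2]{DT}.

\begin{lemma}\label{lem:count}
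Let $H$ be an $m$-vertex digraph and $0<\nu,\rho\le1$. For all $S,T\subseteq V(H)$,
\begin{equation}\label{eq:count}
|S\setminus T|\,\bigl(\delta(H)-m+|S|-|T|\bigr)\le2e(S,\ol T).
\end{equation}
Consequently, the following hold.
\begin{itemize}
\item[(a)] If $d\in\mathbb N$ and $\delta(H)\ge m+2d$, then $H$ has a spanning subdigraph with all in- and outdegrees equal to $d$.
\item[(b)] If $\delta(H)\ge(1-\nu)m$, then $|RN^\pm_\nu(S)|\ge|S|-3\sqrt\nu m$ for all $S$.
\item[(c)] Suppose that $H$ is $\rho$-cohesive, $m\ge4/\rho$ and $\nu\le\rho^3/100$. Then $\delta(H)\ge(1+\rho/2)m$, and $|RN^\pm_\nu(S)|\ge|S|+\nu m$ whenever $\rho m/2\le|S|\le2m/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A:=S\setminus T$. The outdegrees of the vertices of $A$ sum to at most $|A||T|+e(S,\ol T)$, and their indegrees to at most $|A|(m-|S|)+e(S,\ol T)$. This proves \eqref{eq:count}.

If $\delta(H)\ge m$, then taking $T$ to be the out-neighborhood of $S$ shows that $|T|\ge|S|$. By Hall's theorem $H$ has a \emph{$1$-factor}, a spanning subdigraph with all in- and outdegrees one. Removing $1$-factors one at a time proves (a).

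By symmetry it suffices to prove (b) and (c) for $T:=RN^+_\nu(S)$. Here $e(S,\ol T)\le\nu m^2$, so (b) follows from \eqref{eq:count} and $|S\setminus T|\ge|S|-|T|$.

In (c), cohesion applied to single vertices gives $\delta(H)\ge(1+\rho)(m-1)\ge(1+\rho/2)m$. Suppose that $|T|<|S|+\nu m$. By \eqref{eq:count}, $|S\setminus T|\le5\nu m/\rho$, so $|T\setminus S|\le6\nu m/\rho$ and $e(S,\ol S)\le7\nu m^2/\rho$. But cohesion gives $e(S,\ol S)\ge\rho|S||\ol S|\ge\rho^2m^2/6$, a contradiction.
\end{proof}

\section{Embedding the Hamilton cycle}\label{sec:embed}

The aim of this section is the following statement.

\begin{proposition}\label{prop:main}
Let $\rho>0$ be sufficiently small and let $n\ge\rho^{-350}$. If an $n$-vertex digraph $G$ has a partition satisfying \textup{(i)--(iii)} of Proposition~\ref{prop:part}, then $G$ contains every oriented $n$-cycle that is not directed.
\end{proposition}

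\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:part} and~\ref{prop:main} with $\rho:=n^{-1/400}/2$. For the directed cycle use Theorem~\ref{thm:GH}.
\end{proof}

An \emph{$r$-frame} is a pair $(F,F_0)$ in which $F$ is a disjoint union of oriented paths and cycles, $F_0\subseteq V(F)$ contains all vertices of degree less than two, and each component of $F-F_0$ is a path on at least $2r$ vertices. The next theorem is proved in Section~\ref{sec:link}.

\begin{theorem}[Linking theorem]\label{thm:link}
Let $\rho>0$ be sufficiently small, let $r:=\lceil100/\rho^3\rceil$, and let $m\ge r^{113}$. Let $H$ be a $\rho$-cohesive digraph on $m$ vertices, and let $(F,F_0)$ be an $r$-frame on $m$ vertices with $|F_0|\le\sqrt m$. Then every embedding of $F_0$ into $H$ extends to an embedding of $F$.
\end{theorem}

We also use the following result on tournaments.

\begin{theorem}[Havet and Thomass\'e~\cite{HavT}]\label{thm:HavT}
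Every tournament on at least $8$ vertices contains every orientation of a Hamilton path.
\end{theorem}

The two cases below, and the devices used in them, are adapted from the proof of~\cite[Proposition~3.1]{DT}. The main difference is that our classes need not be ordered transitively.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $C$ be the cycle. If $t=1$, apply Theorem~\ref{thm:link} with $F=C$ and $|F_0|=1$. So let $t\ge2$. By (iii) there is a tournament $\mathcal T$ on $[t]$ such that $e(V_i,V_j)\ge\rho^2n^2/2$ whenever $i\to j$. Let $r$ be as in Theorem~\ref{thm:link}, and put $s:=2r+2$ and $\beta:=\rho/(50s)$.

A \emph{run} of a labeling $\phi:V(C)\to[t]$ is a maximal segment on which $\phi$ is constant. We will find a labeling such that
\begin{itemize}
\item[(L1)] $|\phi^{-1}(i)|=|V_i|$ for all $i$;
\item[(L2)] $\phi(x)=\phi(y)$ or $\phi(x)\to\phi(y)$ for every $xy\in E(C)$;
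\item[(L3)] there are at most $n^{1/4}$ runs, and each either has at least $s$ vertices or is a single sink whose two neighbors have equal labels.
\end{itemize}
This suffices. Indeed, the edges between runs form vertex-disjoint single edges and pairs of edges with a common head. They can be embedded greedily into the classes given by $\phi$: if $i\to j$, then more than $n$ edges from $V_i$ to $V_j$ avoid any given $2n^{1/4}$ vertices, and two of these share a head. Then apply Theorem~\ref{thm:link} to each $G[V_i]$, with $F=C[\phi^{-1}(i)]$ and with $F_0$ the set of ends of its runs.

\smallskip
\noindent\textbf{Case 1: $C$ has a directed segment on at least $\beta n$ vertices.}
Let $P$ be a maximal such segment. It runs from a source $a$ to a sink $b$. Put $P':=C-V(P)$ and $D:=\lfloor\beta n/(4t)\rfloor$. We first label $P'$, respecting (L2) and using each label $i$ at most $|V_i|-D$ times.

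If $|P'|\le8D$, give all of $P'$ one label $j_0$ from the terminal strong component of $\mathcal T$. Otherwise, cut $P'$ into $q:=\lceil|P'|/D\rceil$ segments with between $D/2$ and $D$ vertices each. Contracting them gives an oriented path $Q$ on $q\ge9$ vertices. Replace each vertex $i$ of $\mathcal T$ by an arbitrary tournament on $\lfloor|V_i|/D\rfloor-1$ vertices. The resulting tournament has at least $n/D-2t\ge q$ vertices, so it contains $Q$ by Theorem~\ref{thm:HavT}. Label each segment by the vertex of $\mathcal T$ to which this copy sends it.

Let $i'$ and $j'$ be the labels of the neighbors of $a$ and $b$ in $P'$; if $P'$ is empty, let $i'=j'=j_0$. Choose $i$ in the initial strong component of $\mathcal T$, with $i=i'$ if possible. Choose $j$ in the terminal strong component, with $j=j'$ if possible. Then $\mathcal T$ has a directed walk from $i$ to $j$ that visits every vertex and has at most $2t^2$ terms. Every label is still to be used at least $D\ge2t^2s$ times. We can therefore label $P$ by following this walk, spending at least $s$ vertices on each term, so that (L1) holds. The choice of $i$ and $j$ gives (L2) at $a$ and $b$. There are $O(\rho^{-5})$ runs, so (L3) holds.

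\smallskip
\noindent\textbf{Case 2: Every directed segment of $C$ has fewer than $\beta n$ vertices.}
Every tournament has a directed Hamilton path, so we may assume that $1\to2\to\dots\to t$. Since $C$ is not directed, we can write $C=x_1\dots x_n$ so that the edge between $x_n$ and $x_1$ has the direction of the edge between $t$ and $1$. Put $N_i:=|V_1|+\dots+|V_i|$, and start by giving label $i$ to the segment $I_i:=x_{N_{i-1}+1}\dots x_{N_i}$.

Condition (L2) fails only where $i<t$ and $x_{N_i+1}x_{N_i}\in E(C)$. We repair each such $i$ as follows. Let $x_bx_{b-1}\dots x_a$ be the maximal directed segment through this edge. Thus $a\le N_i<b$, the vertex $x_b$ is a source, and $x_a$ is a sink. Put $d:=b-N_i$ and give label $i$ to $x_{N_i+1},\dots,x_b$. If $d\ge2s$, then afterwards give label $i+1$ to $x_a,\dots,x_{a+d-s-1}$. In this part of $C$, all runs now have at least $s$ vertices, and all edges between runs go from label $i$ to label $i+1$.

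The net effect is that fewer than $2s$ vertices have passed from label $i+1$ to label $i$. Any $3\beta n$ consecutive vertices include a sink, so the middle third of $I_i$ contains $2s$ sinks at pairwise distance more than $s$. Give label $i+1$ to as many of them as is needed to restore (L1). Repairs for different $i$ are far apart, and there are $O(st)$ runs in total, so (L1)--(L3) hold.
\end{proof}

\section{Proof of the linking theorem}\label{sec:link}

\subsection{Packing short paths}
We remove random paths one at a time, choosing each so that the degree condition is preserved in expectation. Random walks guided by fractional perfect matchings were used by Cuckler and Kahn~\cite{CK}, and later in~\cite{GGJKO,JS}, to count spanning structures. The colors in the next lemma are needed only for Theorem~\ref{thm:typical}.

\begin{lemma}\label{lem:pack}
Let $m$ be sufficiently large, let $k\in\mathbb N$, and let $m^{-1/8}\le\theta\le1/(5k)$. Let $H$ be an $m$-vertex digraph with $\delta(H)\ge(1-\theta)m$ whose vertices are colored with two colors. Let $Q_1,\dots,Q_N$ be oriented paths, each with between $2$ and $k$ vertices, such that $\sum_i|Q_i|\le(1-5k\theta)m$. Then $H$ contains disjoint copies of $Q_1,\dots,Q_N$ in which the two neighbors of every switch have the same color.
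\end{lemma}

\begin{proof}
Form $H'$ by adding $\lceil3\theta m\rceil$ \emph{dummy} vertices, colored arbitrarily and joined by double edges to all other vertices. For $v\in V(H')$ and $W\subseteq V(H')$ put $\mu_v(W):=d(v,W)/|W|$. We start with $W=V(H')$, when $\mu_v(W)\ge1+\theta$ for all $v$.

In each round we take a path $Q$ that has not yet been found, choose a random copy of it in $H'[W]$ as described below, and delete its vertices from $W$. If the copy contains a dummy vertex, we discard it and try $Q$ again in the next round. We stop when all paths have been found, or when $\mu_v(W)<1+\theta/2$ for some $v$. At most $4\theta m$ copies are discarded, so always $|W|\ge\theta m$. There are at most $2m$ rounds.

Consider one round, with $Q=x_1\dots x_q$. By Lemma~\ref{lem:count}(a), $H'[W]$ has a spanning subdigraph $R$ with all in- and outdegrees equal to $d:=\lfloor\theta^2m/4\rfloor$. Define a random homomorphism $g:Q\to R$ as follows. Map the first edge to a uniformly random edge of $R$. Given $g(x_1),\dots,g(x_i)$, choose $g(x_{i+1})$ uniformly among the out- or in-neighbors of $g(x_i)$ in $R$, as $Q$ requires. If $x_i$ is a switch, allow only those with the color of $g(x_{i-1})$.

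By induction, the image of each edge of $Q$ is uniform on $E(R)$, and so the image of each vertex is uniform on $W$. If $x_i$ is not a switch, the inductive step follows from the regularity of $R$. If $x_i$ is a sink, divide $E(R)$ into at most $2|W|$ classes according to the head and the color of the tail. The step resamples a uniform edge within its class, which preserves uniformity. Sources are symmetric. In all cases the number $c$ of choices for $g(x_{i+1})$ satisfies $\mathbb E(1/c)\le2/d$. So $g$ fails to be injective with probability $p\le2k^2/d\le9k^2/(\theta^2m)$. Our random copy is $g$ conditioned on being injective.

The round changes $\mu_v(W)$ by
\[\frac1{|W|-q}\sum_{i=1}^q\bigl(\mu_v(W)-d(v,\{g(x_i)\})\bigr).\]
This expression has absolute value at most $b:=2k/(\theta m)$, and has mean zero before the conditioning. After the conditioning its mean has absolute value at most $2pb$. Over all rounds, these means contribute at most $4mpb\le\theta^{-6}/m\le\theta/4$. By Azuma's inequality, the probability that $\mu_v(W)<1+\theta/2$ when the process stops is at most
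\[\exp\left(-\frac{(\theta/4)^2}{4m(2b)^2}\right)\le\exp(-m^{1/4}/50).\]
A union bound over $v$ shows that with positive probability all the paths are found.
\end{proof}

\subsection{Absorption}
We use Montgomery's method of distributive absorption, which rests on the following lemma.

\begin{lemma}[Montgomery~\cite{M}]\label{lem:M}
For all sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $Y\cup Y'$, where $|I|=3h$ and $Y,Y'$ are disjoint sets of size $2h$, with the following property. For every $Y''\subseteq Y'$ of size $h$ there is a perfect matching between $I$ and $Y\cup Y''$.
\end{lemma}

In Section~\ref{sec:nonex} it will not be possible to continue a path from every vertex in every direction, so we keep track of the permitted directions. Let $H$ be a digraph and $(F,F_0)$ an $r$-frame, both on $m$ vertices. Each $v\in V(H)$ has two \emph{copies} $v^+$ and $v^-$, and some copies are designated as \emph{ports}. An embedding $f$ of $U\subseteq V(F)$ is \emph{open} if $f(x)^+$ is a port whenever $x\in U$ has an out-neighbor outside $U$, and $f(x)^-$ is a port whenever $x$ has an in-neighbor outside $U$. A segment is \emph{free} if it avoids $F_0$. A \emph{gap} of $f$ is a free segment of $F-U$ whose two outside neighbors lie in $U$.

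Consider the following conditions, where $k\in\mathbb N$. The last three are required for every $X\subseteq V(H)$ with $|X|\le m/(2r)$.
\begin{itemize}
\item[(A1)] Let $x_0\dots x_s$ be a segment with $s\ge r$ and $x_1,\dots,x_s\notin F_0$. Let $\sigma_i$ be $+$ if $x_{i-1}x_i\in E(F)$ and $-$ otherwise. If $v^{\sigma_1}$ is a port, then the sets $S_1:=N^{\sigma_1}(v)$ and $S_i:=RN^{\sigma_i}_{1/r}(S_{i-1})$ satisfy $|S_s|\ge(1/2+1/r)m$.
\item[(A2)] For every $v\in V(H)$, every free edge has an end $x$ such that $x\mapsto v$ is open.
\item[(A3)] Every free segment on four vertices contains a segment $xyz$ with $100$ different open embeddings into $H-X$ that agree on $x$ and $z$.
\item[(A4)] For all distinct $u,v\in V(H)$, every free segment on $20r$ vertices contains a segment with two open embeddings that agree on its ends and have images $S\cup\{u\}$ and $S\cup\{v\}$, for some $S$ disjoint from $X\cup\{u,v\}$.
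\item[(A5)] If $Nk\le m-|X|-5m/k$, then from any $N$ disjoint free segments on $k+1$ vertices one can select a $k$-vertex segment of each, so that the selected segments have open embeddings into $H-X$ with disjoint images.
\end{itemize}

The first condition gives connections in the usual way (compare~\cite[Lemma~58]{Tay}).

\begin{observation}\label{obs:gap}
Suppose that \textup{(A1)} holds and $m\ge8$. There is a family $\mathcal S$ of at most $m^7$ subsets of $V(H)$, each of size at least $m/r$, with the following property. Any gap on at least $2r$ vertices of an open embedding can be filled one vertex at a time, where each image may be chosen freely among the unused vertices of a member of $\mathcal S$ determined by the earlier choices.
\end{observation}

\begin{proof}
Apply (A1) from both sides towards a middle vertex of the gap. The two final sets meet in at least $2m/r$ vertices; map the middle vertex to one of them. Now work outwards. A vertex of $S_i$ has at least $m/r$ neighbors of the required kind in $S_{i-1}$, and every vertex of $S_1$ is correctly joined to the image of the embedded neighbor of the gap. At most $2m^3$ sets $S_i$ arise in (A1), and we only intersect them with each other and with in- or out-neighborhoods.
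\end{proof}

\begin{lemma}\label{lem:absorb}
Let $r$ be sufficiently large, $k\ge r^7$, $m\ge k^3$ and $|F_0|\le m/k^2$. If \textup{(A1)--(A5)} hold, then every open embedding $f$ of $F_0$ extends to an embedding of $F$.
\end{lemma}

\begin{proof}
In each component of $F-F_0$, choose as many segments on $k+1$ vertices as possible, separated from each other and from $F_0$ by at least $2r$ vertices. Call them \emph{blocks}. There are at most $m/k$ blocks and at most $|F_0|$ components. Hence at most $2rm/k+(k+4r+1)|F_0|\le3rm/k$ vertices of $F-F_0$ lie in no block. Put $h:=\lfloor m/r^3\rfloor$ and $j:=\lfloor m/r^5\rfloor$.

\smallskip
\textbf{Step 1: The reservoir.}
Choose a random set $R$ of $h+j$ vertices outside $f(F_0)$. By Chernoff's bound we may assume that $R$ contains at least $h/(2r)>j$ vertices of each member of $\mathcal S$. Let $Y$ be a set of $2h$ further vertices. Take the graph of Lemma~\ref{lem:M} and delete $h-j$ vertices of $Y'$. This gives a bipartite graph $B$ with classes $I$ and $Y\cup R$ such that $B-R'$ has a perfect matching for every $j$-set $R'\subseteq R$.

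\smallskip
\textbf{Step 2: The absorber.}
Going through the blocks one after another, mark off $|I|+e(B)\le303h$ \emph{slots}. These are segments on $20r$ vertices, with $2r$ vertices between consecutive slots of a block. Assign one slot to each $i\in I$ and one to each edge of $B$.

In the slot of $i$, use (A3) to embed the ends of a three-vertex segment, and reserve a possible image $w_e$ of its middle vertex for each edge $e$ of $B$ at $i$. In the slot of an edge $e=iu$, apply (A4) to the pair $w_e,u$. Then use Observation~\ref{obs:gap} to fill the gaps between consecutive chosen segments of the same block. All new vertices are chosen to avoid $f(F_0)\cup R\cup Y$ and the earlier choices. This is possible because only $O(rh)$ vertices are involved in total, which is less than $m/(2r)$.

Let $X$ be the set of all these vertices, including $f(F_0)\cup R\cup Y$. Let $U\subseteq V(F)$ consist of $F_0$, the chosen segments and the filled gaps. For any $j$-set $R'\subseteq R$, take a perfect matching of $B-R'$. If $e=iu$ is in the matching, use $w_e$ in the slot of $i$ and $u$ in the slot of $e$. Otherwise use $w_e$ in the slot of $e$. This is an open embedding of $U$ with image $X\setminus R'$, so $|X|=|U|+j$. Its values on $F_0$, and on the vertices with a neighbor outside $U$, do not depend on $R'$.

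\smallskip
\textbf{Step 3: Covering the vertices outside $X$.}
Each block used so far, except the last, has at most $70r$ vertices outside $U$. So the number $N'$ of unused blocks satisfies
\[N'k\ge m-|U|-80rm/k\ge m-|X|+j/2.\]
Apply (A5) to $N:=\lfloor(m-|X|-5m/k)/k\rfloor$ of them. At most $6m/k$ vertices of $H-X$ remain uncovered. The other $N'-N$ blocks contain at least $(N'-N)k/(3r)\ge j/(6r)\ge6m/k$ edges that are pairwise separated by at least $2r$ vertices. By (A2), we can put each uncovered vertex on an end of one of these edges and keep the embedding open.

\smallskip
\textbf{Step 4: Finishing the embedding.}
Exactly $m-|U|-(m-|X|)=j$ vertices of $F$ are left, and they form gaps on at least $2r$ vertices each. By Observation~\ref{obs:gap} and Step~1, we can fill all the gaps using a $j$-set $R'\subseteq R$. Now embed $U$ onto $X\setminus R'$.
\end{proof}

\subsection{Cohesive digraphs}
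\begin{proof}[Proof of Theorem~\ref{thm:link}]
We apply Lemma~\ref{lem:absorb} with $k:=r^7$ and with every copy a port. Then (A2) is trivial. By Lemma~\ref{lem:count}(c), all in- and outdegrees are at least $\rho m/2$, and the sets in (A1) satisfy $|S_{i+1}|\ge\min\{|S_i|,\lfloor2m/3\rfloor\}+m/r$. This proves (A1). For (A5), apply Lemma~\ref{lem:pack} to $H-X$ with $\theta:=1/k^2$.

Every vertex of $H-X$ lies in at least $\rho m/3$ double edges of $H-X$. Counting paths made of two double edges, we find two vertices with at least $\rho^2m/10\ge100$ common neighbors along double edges. This proves (A3).

For (A4), let $Q$ be the given segment and put $W:=V(H)\setminus(X\cup\{u,v\})$. Every $z\in V(H)$ has $d(z,W)\ge(1+\rho/3)m$. In particular, $u$ and $v$ have two common out-neighbors or two common in-neighbors in $W$. If the interior of $Q$ contains both a source and a sink, then one of these with its two neighbors is the required segment.

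Otherwise $Q$ has at most one interior switch, so it contains a directed segment on $2r+5$ vertices. Take a $1$-factor of $H[W]$. At least $d(u,W)-|W|\ge\rho m/3$ of its edges go from $N^-(u)$ to $N^+(u)$, and likewise for $v$. Choose disjoint such edges $ab$ for $u$ and $a'b'$ for $v$. By Observation~\ref{obs:gap}, there is a directed path $bPa'$ with $2r$ new internal vertices in $W$. The directed paths $aubPa'b'$ and $abPa'vb'$ are the two embeddings required.
\end{proof}

\section{Exact thresholds: the non-extremal case}\label{sec:nonex}

Let $C=x_1\dots x_n$ be an oriented cycle, with indices modulo $n$, and put $\ell:=\lfloor n^{1/100}\rfloor$. A \emph{pattern of length $j$} is a sequence of $j$ edge directions. It \emph{occurs at $i$} if it describes the segment $x_i\dots x_{i+j}$. Call $C$ \emph{$K$-typical} if
\begin{itemize}
\item[(T1)] for all $j\le K$, each pattern of length $j$ occurs at no fewer than $2^{-j-1}\ell$ out of any $\ell$ consecutive indices;
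\item[(T2)] for any two patterns of length $3$ and any integer $n/3\le q\le2n/3$, there is an $i$ such that the first occurs at $i$ and the second at $i+q$.
\end{itemize}
An $m$-vertex digraph is \emph{$\alpha$-extremal} if it has vertex sets $X,Y$, both of size $(1/2\pm\alpha)m$, such that
\begin{itemize}
\item[(E1)] $e(X,\ol Y)+e(\ol X,Y)\le\alpha m^2$, or
\item[(E2)] $Y=\ol X$ and $e(X,X)\le\alpha m^2$.
\end{itemize}
Suppose also that its minimum degree is at least $(1-\alpha)m$. Summing all degrees in case (E1), and the degrees in $X$ in case (E2), shows that
\begin{equation}\label{eq:full}
\text{all but $O(\alpha m^2)$ pairs in $(X\times Y)\cup(\ol X\times\ol Y)$ are edges.}
\end{equation}

The exact results follow from two propositions. We prove the first in this section and the second in Section~\ref{sec:ex}.

\begin{proposition}\label{prop:nonex}
Let $1/n\ll1/K\ll\alpha\ll1$. If an $n$-vertex digraph $G$ with $\delta(G)\ge n$ is not $\alpha$-extremal, then it contains every $n$-cycle that is $K$-typical or anti-directed.
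\end{proposition}

\begin{proposition}\label{prop:ex}
Let $1/n\ll\alpha\ll1$, and let $G$ be an $\alpha$-extremal digraph on $n$ vertices.
\begin{itemize}
\item[(a)] If $\delta(G)\ge n$, then $G$ contains every $21$-typical $n$-cycle.
\item[(b)] If $n$ is even and $\delta(G)\ge n+1$, then $G$ has an anti-directed Hamilton cycle.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:typical} and~\ref{thm:anti}]
Fix $1/K\ll\alpha\ll1$ and let $\mathcal C_n$ be the family of $K$-typical orientations. By the propositions, we only need to estimate its size. For a uniformly random orientation, Azuma's inequality and a union bound show that (T1) fails with probability at most $e^{-c\ell}$, where $c=c(K)>0$. Each instance of (T2) has $\lfloor n/12\rfloor$ independent trials $i=3,6,\dots$, each succeeding with probability $2^{-6}$. So (T2) fails with probability $e^{-\Omega(n)}$.
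\end{proof}

\subsection{Linking by anti-directed paths}\label{sec:ports}
Throughout this subsection,
\begin{equation}\label{eq:hier}
1/m\ll\gamma\ll1/r\ll\nu\ll\eps\ll\alpha'\ll1,
\end{equation}
and $H$ is an $m$-vertex digraph with $\delta(H)\ge(1-\gamma)m$ that is not $\alpha'$-extremal. Let $\Gamma$ be the bipartite graph on the copies of the vertices, with an edge $u^+v^-$ for each $uv\in E(H)$. For a set $S$ of copies, let $RN(S)$ be the set of copies with at least $\nu m$ neighbors in $S$.

\begin{lemma}\label{lem:grow}
Let $S_0,S_1,\dots$ be sets of copies, lying alternately on the two sides of $\Gamma$, with $|S_0|\ge(1-\eps)m/2$ and $S_{i+1}\supseteq RN(S_i)$. Then $|S_i|\ge(1/2+\eps)m$ for all $i\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}(b), $|S_1|\ge(1/2-\eps)m$. By induction and symmetry, it suffices to show the following: if $S\subseteq V(H)$ has size at least $(1/2-\eps)m$, $T:=RN^+_\nu(S)$ and $S':=RN^-_\nu(T)$, then $|S'|\ge(1/2+\eps)m$.

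Suppose not. By Lemma~\ref{lem:count}(b), all three sets have size $(1/2\pm2\eps)m$. Both $e(S,\ol T)$ and $e(\ol{S'},T)$ are at most $\nu m^2$, so $e(S\setminus S',V(H))\le2\nu m^2$. Applying \eqref{eq:count} to the pair $S\setminus S',\emptyset$ gives $|S\setminus S'|\le\eps m$, and hence $|S'\setminus S|\le3\eps m$. Therefore $e(S',\ol T)+e(\ol{S'},T)\le4\eps m^2$. So (E1) holds with parameter $\alpha'$, a contradiction.
\end{proof}

Call a copy \emph{big} if its degree in $\Gamma$ is at least $(1-\gamma)m/2$. Every vertex has a big copy. Let $\Pi_0$ be the set of big copies, put $\Pi_{i+1}:=\Pi_i\cup RN(\Pi_i)$, and let the \emph{ports} be the members of $\Pi_4$. One side of $\Gamma$ contains at least $m/2$ big copies, so by Lemma~\ref{lem:grow},
\begin{equation}\label{eq:ports}
\text{$\Pi_3$ contains at least $(1/2+\eps)m$ copies on each side of $\Gamma$.}
\end{equation}

\begin{lemma}\label{lem:antilink}
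Let $(F,F_0)$ be an $r$-frame on $m$ vertices such that $|F_0|\le\gamma m$ and every vertex outside $F_0$ is a switch. Then every open embedding of $F_0$ into $H$ extends to an embedding of $F$.
\end{lemma}

\begin{proof}
Let $k\in\{r^7,r^7+1\}$ be odd. We verify the conditions of Lemma~\ref{lem:absorb}.

\smallskip
\emph{Condition} (A1). The signs $\sigma_i$ alternate, so we may view the $S_i$ as sets of copies on alternate sides of $\Gamma$. By Lemma~\ref{lem:grow}, it suffices to find $i\le5$ with $|S_i|\ge(1-\eps)m/2$. If the starting port is big, take $i=1$. Otherwise $S_1$ contains $\nu m$ members of $\Pi_3$.

Suppose that $S_i$ contains $\nu m/2$ members of $\Pi_j$. Then $\nu m/4$ of them are big, or $j\ge1$ and $\nu m/4$ of them have $\nu m$ neighbors in $\Pi_{j-1}$. At most $m^2/r$ edges join $S_i$ to copies outside $S_{i+1}$. So one of these $\nu m/4$ copies has all but at most $\nu m/2$ of its neighbors in $S_{i+1}$. Thus $|S_{i+1}|\ge(1-\eps)m/2$, or $j\ge1$ and $S_{i+1}$ contains $\nu m/2$ members of $\Pi_{j-1}$. Repeating this at most four times gives the required $i$.

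\smallskip
\emph{Conditions} (A2) \emph{and} (A3). A free edge joins a source to a sink, and every vertex has a big copy; this gives (A2). Outside $X$ there are $m/3$ big copies of the same sign, each with at least $m/3$ neighbors outside $X$. Two of them have $100$ common neighbors outside $X$; this gives (A3).

\smallskip
\emph{Condition} (A4). Write $a\sim b$ if $a^+$ and $b^+$, or $a^-$ and $b^-$, have at least $\nu^2m/2$ common neighbors that are ports. We claim that from any vertex $u$ one can reach more than $m/2$ vertices by three $\sim$-steps, each ending outside $X$.

Call a big copy \emph{poor} if it has fewer than $(1-\eps)m/2$ neighbors in $\Pi_1$. At most $2\nu m^2$ edges join $\Pi_0$ to copies outside $\Pi_1$, so at most $8\nu m/\eps$ copies are poor. By \eqref{eq:ports}, a big copy of $u$ is adjacent to a set $T$ of at least $\eps m/2$ ports. By Lemma~\ref{lem:count}(b), $|RN(T)|\ge\eps m/3$. Hence some $w\notin X$ with $w\sim u$ has a big copy that is not poor.

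Let $T_1$ be the set of neighbors of this copy in $\Pi_1$, and put $T_{i+1}:=RN(T_i)$. Then $T_1$ and $T_3$ consist of ports, and $|T_4|\ge(1/2+\eps)m$ by Lemma~\ref{lem:grow}. Every vertex with a copy in $T_2$ is related to $w$ by $\sim$. Each copy in $T_4$ starts at least $\nu^2m^2$ walks of length two through $T_3$ to $T_2$, and at most $m^2/r$ of them end in $X$. So it has $\nu^2m/2$ common neighbors in $T_3$ with some member of $T_2$ outside $X$. This proves the claim.

Given distinct $u,v$, the claim yields distinct vertices $u=w_0\sim w_1\sim\dots\sim w_q=v$ with $q\le6$ and $w_1,\dots,w_{q-1}\notin X$. In the given segment, choose $q$ three-vertex segments separated by at least $2r$ vertices. Let the middle vertex $y_i$ of the $i$th be a source or a sink, according to the sign that witnesses $w_{i-1}\sim w_i$. Map the two neighbors of $y_i$ to new vertices outside $X$ given by this relation, and fill the gaps by Observation~\ref{obs:gap}. The two embeddings are $y_i\mapsto w_{i-1}$ for all $i$, and $y_i\mapsto w_i$ for all $i$.

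\smallskip
\emph{Condition} (A5). Let $J$ be the undirected graph on $V(H)\setminus X$ formed by the edges $uv$ of $H$ for which $u^+$ or $v^-$ is a port. Since big copies are ports, $\delta(J)\ge(1/2-1/r)m$. By \eqref{eq:ports}, a copy that is not a port has degree at most $(1/2-\eps+\nu)m$. The other copy of the same vertex then shows that this vertex has degree at least $(1/2+\eps/2)m$ in $J$.

Every set $Z$ of $\lceil(1/2-3/r)m\rceil$ vertices of $J$ spans at least $\nu m^2$ edges of $J$. Indeed, if $\alpha'm/4$ vertices of $Z$ have a copy that is not a port, then each of them has $\eps m/3$ neighbors in $Z$. Otherwise, since (E2) fails, at least $3\alpha'm^2/4$ edges of $H[Z]$ have a port at their tail.

Apply the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{KS} to $J$, with $1/m\ll\eps'\ll d\ll1/k$. It partitions all but at most $\eps'm$ vertices into boundedly many clusters of equal size. After deleting at most $(d+\eps')m$ edges at each vertex, the clusters are independent and every pair of clusters is $\eps'$-regular with density zero or more than $d$. Call two clusters adjacent in the latter case. The neighbors of any cluster cover at least $(1/2-2/r)m$ vertices. By the previous paragraph, an independent set of clusters covers fewer. So $|N(\mathcal I)|\ge|\mathcal I|$ for every independent set $\mathcal I$ of clusters. Applying this to $\mathcal I\setminus N(\mathcal I)$ extends the inequality to all sets $\mathcal I$. By Hall's theorem, some permutation sends every cluster to an adjacent one.

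Halve the clusters, and pair the first half of each with the second half of its image. Each edge of $J$ in such a pair has one of four types, recording the direction of the underlying edge of $H$ and a side on which it has a port. While an $\eps'$ fraction of a cluster remains on both sides, one type has density at least $d/8$ between the remainders. By the K\H ov\'ari--S\'os--Tur\'an theorem, we can then remove a $K_{(k+1)/2,(k+1)/2}$ of a single type. Each graph removed contains an anti-directed $k$-vertex path with ports at both ends. These paths miss at most $m/(k+1)+4\eps'm\le5m/k$ vertices of $H-X$. A free segment on $k+1$ vertices contains both anti-directed paths on $k$ vertices, so (A5) follows.
\end{proof}

\subsection{Typical cycles}
A typical cycle has many long anti-directed segments. We embed the rest of the cycle by Lemma~\ref{lem:pack}, using the colors to make the pieces end at ports.

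\begin{proof}[Proof of Proposition~\ref{prop:nonex}]
Take constants as in \eqref{eq:hier} with $\alpha'\ll\alpha$, and an odd integer $L$ with $1/K\ll1/L\ll\gamma$. If the cycle $C$ is anti-directed, map a source or a sink of $C$ to a vertex whose corresponding copy is big, and apply Lemma~\ref{lem:antilink} with $H=G$.

Now let $C$ be $K$-typical. A \emph{window} is a segment $xyzp_1\dots p_Lz'y'x'$ in which all the $p_i$ are switches, $p_1$ and $p_L$ are sources, and $y$ and $y'$ are sinks. By (T1), we can choose $w:=\lfloor n/(3\ell)\rfloor$ disjoint windows such that deleting their vertices $p_i$ leaves paths on at most $7\ell$ vertices each. Call these paths \emph{pieces}.

Let $W\subseteq V(G)$ be a random set of size $(L-1)w$, and put $p:=|W|/n$. Let $\mathcal N$ consist of all in- and out-neighborhoods in $G$ and their complements. With high probability, for all $S,T\in\mathcal N$,
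\begin{equation}\label{eq:sample}
|S\cap T\cap W|=p|S\cap T|\pm n^{2/3},\qquad e(S\cap W,T\cap W)=p^2e(S,T)\pm2n^{2/3}|W|.
\end{equation}
The first estimate is Hoeffding's inequality for sampling without replacement. The second follows from the first and from the same inequality applied to $\sum_{v\in S\cap W}d^+(v,T)$. Fix such a $W$.

Color $v$ red if $d^+_G(v)\ge n/2$, and blue otherwise. Blue vertices have $d^-_G(v)\ge n/2$. The digraph $G-W$ has $n':=n-|W|$ vertices and minimum degree at least $n'-2n^{2/3}$, and the pieces have $n'-w$ vertices in total. Apply Lemma~\ref{lem:pack} with $k=7\ell$ and $\theta=n^{-1/10}$. We obtain an embedding $f$ of the pieces into $G-W$ such that, in each window, $f(x)$ and $f(z)$ have the same color, as do $f(x')$ and $f(z')$.

Let $F$ be the union of the windows, and let $F_0$ consist of their $6w$ embedded vertices. Let $H$ be induced by $f(F_0)$ and the uncovered vertices. Both $F$ and $H$ have $m:=(L+6)w$ vertices, and $V(H)$ consists of $W$ and at most $7m/L$ further vertices. By \eqref{eq:sample}, $\delta(H)\ge(1-\gamma)m$. Moreover, in $H$ the copy $v^+$ is big for red $v$, and $v^-$ is big for blue $v$.

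Suppose that $H$ is $\alpha'$-extremal, with sets $X,Y$. By \eqref{eq:full} and averaging, some out-neighborhood in $H$ differs from $Y$ in $O(\alpha'm)$ vertices. In case (E1), some in-neighborhood is similarly close to $X$; in case (E2), $X=\ol Y$. By \eqref{eq:sample}, the corresponding members of $\mathcal N$ show that $G$ is $O(\alpha')$-extremal, a contradiction. So Section~\ref{sec:ports} applies to $H$.

It remains to make the embedding of $F_0$ open, that is, to make $f(z)^-$ and $f(z')^-$ ports in each window. If $f(z)$ is blue, then $f(z)^-$ is big and hence a port. Otherwise $f(x)$ is red, so $f(x)^+$ is big. By Lemma~\ref{lem:count}(b), at least $(1-\eps)m/2$ vertices $v$ have $\nu m$ common out-neighbors with $f(x)$ in $H$. By \eqref{eq:ports}, $v^-$ is a port for at least $\eps m/2$ of them. Move $z$ to such a $v$, and $y$ to a common out-neighbor, avoiding the at most $\gamma m$ current images of $F_0$. Treat $z'$ in the same way. Now Lemma~\ref{lem:antilink} embeds $F$ onto $V(H)$, which completes the copy of $C$.
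\end{proof}

\section{Exact thresholds: the extremal case}\label{sec:ex}

Each case of Proposition~\ref{prop:ex} ends with an application of the next lemma. Its proof is the exchange argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:dense}
Let $1/n\ll\zeta\ll\kappa$ and $q\le4$. Let $G$ be an $n$-vertex digraph with a partition $U_1,\dots,U_q$ into classes of size at least $\kappa n$. Let $C$ be an oriented $n$-cycle, and let $\phi:V(C)\to[q]$ satisfy $|\phi^{-1}(i)|=|U_i|$. Let $Z\subseteq V(C)$ have size at most $\zeta n$, with distinct components of $C[Z]$ at distance at least four. Let $f$ be an embedding of $Z$ with $f(z)\in U_{\phi(z)}$, and put $U'_i:=U_i\setminus f(Z)$. Suppose that
\begin{itemize}
\item[(a)] for each edge $xy$ of $C-Z$, every vertex of $U'_{\phi(x)}$ sends edges to all but at most $\zeta n$ vertices of $U'_{\phi(y)}$, and every vertex of $U'_{\phi(y)}$ receives edges from all but at most $\zeta n$ vertices of $U'_{\phi(x)}$;
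\item[(b)] if $z\in Z$ has an out-neighbor (in-neighbor) $x\notin Z$, then $f(z)$ has at least $\kappa n$ out-neighbors (in-neighbors) in $U_{\phi(x)}$.
\end{itemize}
Then $G$ contains $C$.
\end{lemma}

\begin{proof}
By (b), we can extend $f$ greedily to the neighbors of $Z$, respecting $\phi$. Call the at most $3\zeta n$ vertices embedded so far \emph{fixed}. Extend $f$ to a bijection that respects $\phi$ and sends as few edges as possible to non-edges. If some edge is sent to a non-edge, then it has an end $x$ that is not fixed.

Consider exchanging the images of $x$ and another vertex $x'$ with the same label that is neither fixed nor adjacent to $x$. By (a), all edges at $x$ are then sent to edges, except for at most $2\zeta n$ choices of $x'$. The same holds at $x'$, unless a neighbor of $x'$ is mapped to one of the at most $2q\zeta n$ vertices that $f(x)$ misses in (a). So some exchange reduces the number of edges sent to non-edges, a contradiction.
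\end{proof}

To \emph{place} a vertex $v\in U_i$ will mean to add to $Z$ a switch with label $i$, at distance at least four from the rest of $Z$, and to map it to $v$, in such a way that (b) holds there.

For the rest of the section, $G$ is as in Proposition~\ref{prop:ex}, and $X,Y$ witness its extremality. Put $X_1:=X$, $X_2:=\ol X$, $Y_1:=Y$ and $Y_2:=\ol Y$. A vertex of $X_i\cap Y_j$ is \emph{good} if it sends edges to all but at most $\sqrt\alpha n$ vertices of $Y_i$ and receives edges from all but at most $\sqrt\alpha n$ vertices of $X_j$. By \eqref{eq:full}, only $O(\sqrt\alpha n)$ vertices are \emph{bad}, meaning not good. Put
\[A:=X_1\cap Y_2,\qquad B:=X_2\cap Y_1,\qquad S:=X_1\cap Y_1,\qquad T:=X_2\cap Y_2.\]
Then $|A|=|B|\pm2\alpha n$ and $|S|=|T|\pm2\alpha n$. This four-part structure is the one that arises for the semi-degree in~\cite{DKMOT,DM}.

\subsection{Typical cycles}
\begin{proof}[Proof of Proposition~\ref{prop:ex}(a)]
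Choose $\alpha\ll\tau\ll\lambda\ll1$, and let $C$ be $21$-typical. A pattern of length at most $10$ can be written twice, with offset $11$, inside a pattern of length $21$. So by (T1), in any interval of $N\ge3\ell$ indices it occurs at $\Omega(N)$ even indices and at $\Omega(N)$ odd indices. This allows all the choices of well-separated occurrences below to be made greedily.

\smallskip
\noindent\textbf{Case 1: $|A|+|B|\le\tau n$.}
Put the good vertices of $S$ into $U_1$ and those of $T$ into $U_2$. Each of the $O(\tau n)$ other vertices has $n/5$ out-neighbors or $n/5$ in-neighbors in one of these two sets; add it to that set. The underlying graph of $G$ has minimum degree at least $n/2$, so it is $2$-connected. Hence there are two disjoint edges between $U_1$ and $U_2$.

Extend each of the two edges at both ends, in a direction in which that end has $n/5$ neighbors in its own class. This defines two patterns of length $3$; read the first from $U_2$ to $U_1$ and the second from $U_1$ to $U_2$. By (T2), they occur at some $i$ and at $i+|U_1|$. Map their middle edges to our two edges. Give label $1$ to $x_{i+2},\dots,x_{i+|U_1|+1}$ and label $2$ to the rest. Place all remaining vertices other than the good vertices of $S\cup T$, and apply Lemma~\ref{lem:dense} with $\zeta=O(\tau)$ and $\kappa=1/5$.

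\smallskip
\noindent\textbf{Case 2: $|S|+|T|\le\tau n$.}
A vertex \emph{sees} a set if it has $\lambda n$ out-neighbors or $\lambda n$ in-neighbors in it. Every vertex sees $A$ or $B$. Choose a partition $U_1,U_2$ in which all vertices of $U_1$ see $B$ and all vertices of $U_2$ see $A$, with the good vertices of $A$ in $U_1$ and those of $B$ in $U_2$. While the sizes differ by at least two and the larger class has a vertex that sees both $A$ and $B$, move that vertex across. There are $O(\tau n)$ moves. By symmetry we may assume that $D:=|U_1|-|U_2|\ge0$ at the end. Note that $D=O(\tau n)$ and $D\equiv n\pmod2$.

We have $\delta(G[U_1])\ge n-2|U_2|=D$. If $D\ge2$, then no vertex of $U_1$ sees $A$, so $G[U_1]$ has maximum degree at most $3\lambda n$. In all cases $G[U_1]$ therefore has a matching of size $D$. Extend each of its edges at both ends, in a direction in which that end sees $B$, to get $D$ patterns of length $3$.

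Combine these patterns in pairs, with offset $7$, into patterns of length $10$. Choose well-separated occurrences of these at even indices in the first third of $C$. If $D$ is odd, choose an occurrence of the last pattern at an even index in the second third. Map the $D$ middle edges to the matching. If $D>0$, deleting them leaves $D$ paths of odd order, and we label each of these $1,2,1,\dots,2,1$. If $D=0$, we label $C$ alternately. In both cases label $i$ is used $|U_i|$ times. In the last third of $C$, place all remaining vertices other than the unmoved good vertices of $A\cup B$. Apply Lemma~\ref{lem:dense} with $\zeta=O(\tau)$ and $\kappa=\lambda/2$.

\smallskip
\noindent\textbf{Case 3: Neither case holds.}
Now $A,B,S,T$ all have size at least $\tau n/3$, and we use them as labels. Cut $C$ at three vertices that are not switches into paths of lengths $|S|+O(\ell)$, $|T|+O(\ell)$ and $|A|+|B|+O(\ell)$. Label the interior of the first with $S$, that of the second with $T$, and that of the third alternately with $A$ and $B$. Suppose that one of the three vertices has its in-neighbor labeled by a subset of $X_j$ and its out-neighbor by a subset of $Y_i$. Then label it $X_i\cap Y_j$. Now every edge goes from a label inside $X_i$ to a label inside $Y_i$, for some $i$. This property is preserved if we change the label of a source between $A$ and $S$ or between $B$ and $T$, or the label of a sink between $B$ and $S$.

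For each label, reserve $\Omega(\tau n)$ sources and $\Omega(\tau n)$ sinks with that label, all well separated from each other and from the three cuts. A bad vertex has $n/8$ out-neighbors or $n/8$ in-neighbors in one of the four classes. Place it at a reserved source or sink whose neighbors carry this label, and move it to the class named by the label of that switch. The class sizes now differ from the label counts by $O(\sqrt\alpha n)$. The three permitted changes connect all four labels, so we can remove the differences by relabeling other reserved switches. Apply Lemma~\ref{lem:dense} with $\zeta=O(\sqrt\alpha)$ and $\kappa=\tau/4$.
\end{proof}

\subsection{The anti-directed cycle}
An anti-directed path can stay within the edges from $X_1$ to $Y_1$, or within those from $X_2$ to $Y_2$. The exact degree condition supplies the edges needed to pass between the two.

\begin{proof}[Proof of Proposition~\ref{prop:ex}(b)]
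Choose $\alpha\ll\lambda\ll1$, and let $C$ be the anti-directed $n$-cycle. A vertex $v$ \emph{admits the role} $i^+$ if $d^+(v,Y_i)\ge\lambda n$, and the role $i^-$ if $d^-(v,X_i)\ge\lambda n$. By the degree condition, every vertex admits at least two roles. A good vertex of $X_i\cap Y_j$ admits $i^+$ and $j^-$, its \emph{standard} roles.

Let $\Sigma$ be the set of \emph{splitters}, the vertices that admit two roles of the same sign. Every other vertex admits exactly one role of each sign. Divide these other vertices into sets $A_0,B_0,S_0,T_0$, according as their roles are
\[\{1^+,2^-\},\qquad\{2^+,1^-\},\qquad\{1^+,1^-\},\qquad\{2^+,2^-\}.\]
A good vertex of $A$ lies in $A_0\cup\Sigma$, and similarly for $B$, $S$ and $T$.

Give the roles $1^+,2^-$ \emph{weight} $+1$, and the roles $2^+,1^-$ weight $-1$. A \emph{bridge} is an edge $uv$ together with admitted roles $i^+$ for $u$ and $j^-$ for $v$, where $i\ne j$. These two roles have the same weight, which we call the weight of the bridge. A bridge is \emph{plain} if it avoids $\Sigma$. No vertex lies in more than $3\lambda n$ plain bridges, since it would otherwise be a splitter.

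Apart from plain bridges, a vertex of $A_0$ lies in at most $2|B_0|+|S_0|+|T_0|+2|\Sigma|$ edges, and a vertex of $S_0$ in at most $|A_0|+|B_0|+2(|S_0|-1)+2|\Sigma|$ edges. Since $\delta(G)\ge n+1$,
\begin{align}
&\text{each vertex of $A_0$ lies in at least $1+|A_0|-|B_0|-|\Sigma|$ plain bridges,}\label{eq:A}\\
&\text{each vertex of $S_0$ lies in at least $3+|T_0|-|S_0|-|\Sigma|$ plain bridges.}\label{eq:S}
\end{align}
Exchanging the indices $1$ and $2$ exchanges $A_0$ with $B_0$ and $S_0$ with $T_0$.

Assign to each good vertex one of its two standard roles, uniformly and independently. Assign to each bad vertex any role it admits. By Chernoff's bound, we may assume the following. In each of $A,B,S,T$, each standard role is assigned to half of the vertices, up to an error of $O(\sqrt\alpha n)$. Also, every vertex admitting $i^+$ has $\lambda n/3$ good out-neighbors assigned $i^-$, and every vertex admitting $i^-$ has $\lambda n/3$ good in-neighbors assigned $i^+$. In particular, a splitter can be joined by a bridge to any of $\lambda n/3$ good vertices without changing their roles.

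Our aim is to reassign $O(\sqrt\alpha n)$ vertices to other roles that they admit, and to find a nonempty set $M$ of $O(\sqrt\alpha n)$ disjoint bridges that agree with the assignment, so that
\begin{equation}\label{eq:balance}
n_1^+-n_1^-=n_2^--n_2^+=w(M)/2.
\end{equation}
Here $n_i^\pm$ is the number of vertices assigned $i^\pm$, and $w$ denotes total weight.

To see that this suffices, note that $w(M)$, and hence $|M|$, is even. Choose $|M|$ edges of $C$, and give the paths between them the indices $1$ and $2$ alternately. In a path of index $i$, label the sources $i^+$ and the sinks $i^-$. Each chosen edge then carries the labels of a bridge, and moving it one step along $C$ reverses its weight. So we can make the weights match those in $M$, with all but the last chosen edge following one another at intervals of $10$ or $11$.

Counting the edges in the paths of each index from both of their ends shows that the label counts also satisfy \eqref{eq:balance}. Hence the number of vertices of index $1$ has the parity of $n_1^++n_1^-$. By sliding the last chosen edge in steps of two, we make these numbers equal. All four label counts are then correct, and there is a path of each index on $n/2-O(\sqrt\alpha n)$ vertices. Map the chosen edges to $M$. In the two long paths, place all remaining vertices that are bad or have a nonstandard role. Lemma~\ref{lem:dense}, with $\zeta=O(\sqrt\alpha)$ and $\kappa=\lambda/4$, then gives a copy of $C$.

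\smallskip
\noindent\textbf{Case 1: $|S|,|T|\ge n/5$.}
Changing the standard role of a good vertex of $S$ changes $n_1^+-n_1^-$ by two. The good vertices of $T$ do the same for $n_2^--n_2^+$. As $n$ is even, it is therefore enough to arrange that $w(M)$ is even and
\[n_1^++n_1^-\equiv w(M)/2\pmod2.\]
If $|\Sigma|\ge3$, use two splitters to form $M$, and choose the role of a third to correct the parity. Otherwise assume, by symmetry, that $|S_0|\le|T_0|$. By \eqref{eq:S}, each of the at least $n/6$ vertices of $S_0$ lies in a plain bridge. So there are seven disjoint plain bridges, four of which have the same weight. Assign to their eight ends the required roles, and let $M$ consist of two or all four of them, as the parity demands.

\smallskip
\noindent\textbf{Case 2: $\min\{|S|,|T|\}<n/5$.}
Now $|A|,|B|\ge n/4$. Condition \eqref{eq:balance} says that $w(V(G))=w(M)$ and $n_1^++n_2^+=n/2$. The second equation can be arranged at the end by changing standard roles in $A$, which does not affect weights. So we only need $w(V(G))=w(M)$. Initially $w(V(G))=O(\sqrt\alpha n)$. The vertices outside $A_0\cup B_0$ admit roles of both weights; call them \emph{flexible}. By symmetry assume that $|A_0|\ge|B_0|$.

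\smallskip
\emph{Subcase 2(a): $|A_0|\ge n/2$.}
Put $D:=2|A_0|-n=O(\sqrt\alpha n)$. All edges of $G[A_0]$ are plain bridges of weight $+1$. Its degrees lie between $D+1$ and $3\lambda n$, so it has a matching of size $D+2$. If there is a flexible vertex, give one such vertex weight $+1$ and the others weight $-1$, and let $M$ be this matching. This changes $O(\sqrt\alpha n)$ roles. If there is no flexible vertex and $D>0$, let $M$ consist of $D$ edges of the matching. Otherwise $|A_0|=|B_0|=n/2$, so both sets span an edge, and we let $M$ consist of one edge from each.

\smallskip
\emph{Subcase 2(b): $|A_0|\le n/2-1$.}
Suppose that we select two disjoint objects, each a splitter or a plain bridge, and set aside one vertex of each. Call one of the other $n-2$ vertices \emph{forced} if it lies in $A_0\cup B_0$ or in a selected bridge. Suppose further that at most $n/2-1$ forced vertices have each weight. By changing $O(\sqrt\alpha n)$ unforced vertices, we can make the total weight of the $n-2$ vertices zero. Then extend each selected splitter to a bridge, without changing the role of the other end. Each vertex set aside has the weight of its bridge, so the two bridges form a suitable $M$.

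If $|\Sigma|\ge2$, select two splitters. So let $|\Sigma|\le1$, and note that then $|A_0|\ge n/5$. If $\Sigma=\emptyset$ or $|A_0|>|B_0|$, then by \eqref{eq:A} every vertex of $A_0$ lies in a plain bridge. Select two disjoint such bridges, and set aside an end in $A_0$ of each. The numbers of forced vertices of the two weights are then at most $|A_0|$ and $|B_0|$.

We are left with $|\Sigma|=1$ and $|A_0|=|B_0|$. If $S_0$ and $T_0$ are both nonempty, then $|A_0|\le n/2-2$, and \eqref{eq:S} or its symmetric version gives a plain bridge. Select this bridge and the splitter.

Finally, suppose by symmetry that $T_0=\emptyset$. Here we need no bridges. We have $|S|,|T|=O(\sqrt\alpha n)$, and $|S_0|=n-2|A_0|-1$ is odd. Discard the random assignment. Assign $1^+$ to $A_0$, assign $1^-$ to $B_0$, and assign to the splitter whichever of these roles it admits (either, if it admits both). Divide $S_0$ so that each of the two roles is used $n/2$ times. Label all sources of $C$ with $1^+$ and all sinks with $1^-$. Place all vertices other than the good vertices of $A_0\cup B_0$, and apply Lemma~\ref{lem:dense} with $\zeta=O(\sqrt\alpha)$ and $\kappa=\lambda/2$.
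\end{proof}

\section{Concluding remarks}\label{sec:conc}
Theorems~\ref{thm:typical} and~\ref{thm:anti} answer~\cite[Problem~4.1]{DT} for almost all orientations, and for the orientation that makes the bound $n+1$ necessary. For a general orientation the problem remains open, and Theorem~\ref{thm:main} is the best bound we can prove.

A full solution will have to deal with more extremal digraphs than those of Section~\ref{sec:ex}. Fix $k\ge2$. Take independent sets $A_1,\dots,A_k$ of size $a+2$, with all edges from $A_i$ to $A_j$ for $i<j$. Add a set $Z$ of $a$ vertices joined by double edges to all other vertices. This digraph has minimum degree $n-2$, and every directed path on $k+1$ vertices meets $Z$. As $\lfloor n/(k+1)\rfloor>a$, it contains no cycle with $\lfloor n/(k+1)\rfloor$ disjoint directed segments on $k+1$ vertices. In Section~\ref{sec:nonex}, the long anti-directed segments of $C$ remove this obstruction. The following would be a natural next step.

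\begin{problem}
Is there a constant $K$ such that every sufficiently large $n$-vertex digraph $G$ with $\delta(G)\ge n+K$ contains every oriented $n$-cycle that is not directed?
\end{problem}

\end{document}
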